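\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\sffamily\alph*)},leftmargin=*,itemsep=3pt}

\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\opnorm}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\begin{document}

\title[Words of analytic paraproducts via Green's formula]
{Words of analytic paraproducts via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytic function $g$ on the unit disc induces the paraproducts $T_gf=\int_0^zfg'$, $S_gf=\int_0^zf'g$ and $M_gf=gf$. Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez determined, up to constants, the norm of every product of these operators on the Hardy and standard weighted Bergman spaces. We give a short, self-contained proof of their theorem for all these spaces and all $0<p<\infty$. It uses only Green's formula and elementary properties of subharmonic functions. The upper and the lower estimate both come from one pair of inequalities for logarithmically subharmonic functions.
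\end{abstract}
\maketitle

\section{Introduction}

Denote by $\Hol(\D)$ the space of analytic functions on the unit disc $\D$, and by $\Hol_0(\D)$ the subspace of those vanishing at $0$. For $\alpha>-1$ put $d\mu_\alpha=(\alpha+1)(1-|z|^2)^\alpha dA$, with $dA$ the normalized area measure, and let $\mu_{-1}$ be the normalized arc length on the unit circle $\T$. Write $f_\lambda(z)=f(\lambda z)$. For $\alpha\ge-1$ and $0<p<\infty$, the space $A^p_\alpha$ consists of the $f\in\Hol(\D)$ with
\[
\|f\|_{\alpha,p}^p:=\sup_{0<r<1}\int|f_r|^p\,d\mu_\alpha<\infty .
\]
This is a weighted Bergman space if $\alpha>-1$, and the Hardy space $H^p$ if $\alpha=-1$. For a linear map $L$ on $\Hol(\D)$, let $\|L\|_{\alpha,p}\in[0,\infty]$ be the supremum of $\|Lf\|_{\alpha,p}$ over $\|f\|_{\alpha,p}\le1$, and let $\opnorm{L}_{\alpha,p}$ be the same supremum restricted to $f\in\Hol_0(\D)$.

The \emph{analytic paraproducts} with symbol $g\in\Hol(\D)$ are
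\[
M_gf=gf,\qquad T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad S_gf(z)=\int_0^zf'(\zeta)g(\zeta)\,d\zeta .
\]
A product of them is called a \emph{$g$-word}, and $W_g(\ell,m,n)$ is the set of $g$-words with $\ell$ letters $M_g$, $m$ letters $S_g$ and $n$ letters $T_g$. The operator $T_g$ is bounded on $H^p$ exactly when $g\in BMOA$ \cite{AS1,AC}, and on a weighted Bergman space exactly when $g$ is a Bloch function \cite{AS2}. Two-letter words were settled in \cite{ACFPP1}. Longer words require the following classes, introduced in \cite{ACFPP2}. For real $s\ge1$ write $|\nabla|g|^s|=s|g|^{s-1}|g'|$, let $\phi_a(z)=\frac{a-z}{1-\bar az}$, and set
\begin{align*}
\|g\|_{\B^s_{-1}}^{2s}&:=\sup_{a\in\D}\int_\D(1-|\phi_a|^2)\,|\nabla|g|^s|^2\,dA,\\
\|g\|_{\B^s_\alpha}^{s}&:=\sup_{z\in\D}\,(1-|z|^2)\,|\nabla|g|^s|(z)\qquad(\alpha>-1).
\end{align*}
The class $\B^s_\alpha$ consists of the $g\in\Hol(\D)$ with $\|g\|_{\B^s_\alpha}<\infty$. Our purpose is to give a simple proof of the main theorem of Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez \cite[Theorem 1.1]{ACFPP2}, including its version for functions vanishing at the origin.

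\begin{theorem}\label{thm:main}
Let $\alpha\ge-1$, $0<p<\infty$, $g\in\Hol(\D)$, and let $L\in W_g(\ell,m,n)$ have $N=\ell+m+n\ge1$ letters.
\begin{enumerate}
\item If $n=0$, then $\|L\|_{\alpha,p}\simeq\opnorm{L}_{\alpha,p}\simeq\|g\|_{H^\infty}^N$.
\item If $n\ge1$ and $s=\frac{\ell+m}{n}+1$, then $\|L\|_{\alpha,p}\simeq\opnorm{L}_{\alpha,p}\simeq\|g\|^N_{\B^s_\alpha}$.
\end{enumerate}
The constants depend only on $\alpha$, $p$ and $N$. In particular, the boundedness of $L$ on $A^p_\alpha$ is equivalent to $g\in H^\infty$ in the first case and to $g\in\B^s_\alpha$ in the second.
\end{theorem}

The proof in \cite{ACFPP2} passes through the operators $f\mapsto|g|^{j\tau}T_g^jf$, where $\tau=s-1$. It estimates them by means of Calder\'on's area theorem, embeddings into tent spaces and the nontangential maximal function. Its lower bound needs a separate argument for small $\tau$ and a long induction on $j$. Later work has treated other weights: all radial weights when $n=0$ or $n$ divides $N$ \cite{CFPP1}, again through Calder\'on's theorem, and smooth rapidly decreasing weights \cite{CFPP2}, through Bergman kernel estimates.

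We keep these intermediate operators, but replace $|g|^2$ by $1+|g|^2$. The functions
\[
u_j=(1+|g|^2)^{j\tau}\,|T_g^jf|^2
\]
are then smooth and logarithmically subharmonic. Up to an error $O(u_j\nu)$, the Laplacian of $u_j$ is comparable to $u_{j-1}\nu$, where $\nu=(1+|g|^2)^\tau|g'|^2$. Green's formula, applied to two explicit functions of the pair $(u_j,u_{j-1})$, turns this relation into two integral inequalities (Lemma~\ref{lem:key}). The first shows that boundedness passes from $u_{j-1}$ to $u_j$, which gives the upper estimate. Together they show that smallness passes from $u_j$ to $u_{j-1}$, which gives the lower estimate. No square function, tent space or maximal function appears, and no range of $p$ needs separate treatment. The known results on $T_g$ and its powers are not assumed; they are the case $\tau=0$.

The preparatory steps use known ideas, and we prove each in the form needed. The Garsia-type functional and its monotonicity come from \cite[\S2]{ACFPP2}. Reordering the letters, taking iterated commutators and dilating the symbol are devices of \cite{ACFPP1,ACFPP2}. The Carleson embedding is proved by Uchiyama's argument (see \cite[Lemma 1.1]{PTW}). The main step also has antecedents. Pau \cite{Pau} applied Hardy--Stein inequalities to the single operator $T_g$ for $p>2$, while using area functions for $p<2$. An unweighted descent from $T_g^n$ to $T_g$, based on Calder\'on's theorem, is in \cite[\S3]{CFPP1}. Comparing two functions through an auxiliary function of both is in the spirit of Burkholder's method \cite{Bu}.

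Section~\ref{sec:symbols} deals with the symbols, and Section~\ref{sec:aux} contains the algebraic identities, the dilation argument and the two inequalities. In Section~\ref{sec:reduction} both parts of the theorem are reduced to an estimate for $M_g^kT_g^n$, which is proved in Section~\ref{sec:model}.

\medskip\noindent
{\bf Notation.} We fix $\alpha$ and $p$, and write $\mu$, $\|\cdot\|$ and $\opnorm{\cdot}$ without subscripts. When $g$ is understood, the paraproducts are $M,S,T$. The space of functions analytic near $\overline\D$ is $\Hol(\overline\D)$. The Laplacian is normalized as $\Delta=\partial\bar\partial$, so that
\[
\Delta|g|^{2s}=s^2|g|^{2s-2}|g'|^2=|\nabla|g|^s|^2\qquad(s\ge1).
\]
We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. The constant $C$ may depend on $\alpha$, $p$ and the exponents involved, but not on the functions or on the parameters $a$, $\varepsilon$, $\delta$.

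\section{Classes of symbols}\label{sec:symbols}

Let $u\in C(\overline\D)\cap C^2(\D)$ be subharmonic. By Green's formula, its mean over the circle of radius $r\le1$ is $u(0)+\int_{|z|<r}\Delta u\,\log\frac{r^2}{|z|^2}\,dA$. Hence
\begin{equation}\label{eq:green}
\int u\,d\mu=u(0)+\int_\D\Delta u\;\omega\,dA,
\qquad\text{where }\ \omega(z):=\int\log^+\frac{|\zeta|^2}{|z|^2}\,d\mu(\zeta).
\end{equation}
The weight $\omega$ is radial and integrable, and $\omega(z)\simeq(1-|z|^2)^{\alpha+2}$ for $\frac12\le|z|<1$. For every subharmonic $v\ge0$ we have
\begin{equation}\label{eq:weights}
\int_\D v\,\omega\,dA\simeq\int_\D v\,|z|^p\,\omega\,dA\simeq\int_\D v\,(1-|z|^2)^{\alpha+2}\,dA .
\end{equation}
Indeed, the circular means of $v$ increase, so each integral is comparable to its part over $\frac12\le|z|<1$, where the three weights are comparable.

Recall that sums, products and positive powers of logarithmically subharmonic functions are logarithmically subharmonic, and that such functions are subharmonic. An example is $\Delta|g|^{2s}$, for $s\ge1$. Let $\PP$ be the class of strictly positive $u\in C(\overline\D)\cap C^2(\D)$ with $\Delta\log u\ge0$. For $u\in\PP$ and $r>0$,
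\begin{equation}\label{eq:chain}
\Delta u^r=u^r\bigl(r^2|\partial\log u|^2+r\,\Delta\log u\bigr).
\end{equation}
Both terms in the bracket are nonnegative, and therefore
\begin{equation}\label{eq:powers}
\Delta u^r\simeq u^{r-t}\,\Delta u^t\qquad(u\in\PP,\ r,t>0),
\end{equation}
with constants depending only on $r$ and $t$.

For $g\in\Hol(\overline\D)$ and $s\ge1$, define the Garsia-type functional $[g]_s$ by
\[
[g]_s^{2s}:=\sup_{a\in\D}\Bigl(\int|g\circ\phi_a|^{2s}\,d\mu-|g(a)|^{2s}\Bigr).
\]
Clearly $[cg]_s=|c|\,[g]_s$ and $[g]_s\le\|g\|_{H^\infty}$. Let $\mathcal F$ be the set of all $f\in\Hol(\overline\D)$ with $f(0)=0$ and $\|f\|\le1$.

\begin{lemma}\label{lem:symbols}
Let $g\in\Hol(\overline\D)$ and $1\le r\le s$. Then:
\begin{enumerate}
\item $[g]_s\simeq\|g\|_{\B^s_\alpha}$ and $[g]_r\le[g]_s$.
\item $\displaystyle\int_\D u\,\Delta|g|^{2s}\,\omega\,dA\lesssim[g]_s^{2s}\int u\,d\mu$, for every $u\in\PP$.
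\item $\displaystyle[g]_s^{2s}\lesssim\sup_{f\in\mathcal F}\int_\D|f|^p\,\Delta|g|^{2s}\,\omega\,dA$.
\end{enumerate}
In particular, $[g]_s=0$ only if $g$ is constant.
\end{lemma}

\begin{proof}
{\sffamily a)} By \eqref{eq:green}, \eqref{eq:weights} and a change of variables,
\begin{equation}\label{eq:garsia}
\begin{split}
[g]_s^{2s}&\simeq\sup_{a\in\D}\int_\D(1-|z|^2)^{\alpha+2}\,\Delta|g\circ\phi_a|^{2s}\,dA\\
&=\sup_{a\in\D}\int_\D(1-|\phi_a|^2)^{\alpha+2}\,\Delta|g|^{2s}\,dA .
\end{split}
\end{equation}
For $\alpha=-1$ this is $\|g\|^{2s}_{\B^s_\alpha}$. For $\alpha>-1$, the integrand in the first line is at most $(1-|z|^2)^\alpha\|g\|^{2s}_{\B^s_\alpha}$. By subharmonicity, its integral is at least a constant times $\Delta|g\circ\phi_a|^{2s}(0)=(1-|a|^2)^2\Delta|g|^{2s}(a)$. So $[g]_s\simeq\|g\|_{\B^s_\alpha}$ in this case too.

Next, put $y=\int|g\circ\phi_a|^{2r}d\mu-|g(a)|^{2r}\ge0$. Jensen's inequality gives
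\[
\int|g\circ\phi_a|^{2s}\,d\mu\ge\bigl(|g(a)|^{2r}+y\bigr)^{s/r}\ge|g(a)|^{2s}+y^{s/r},
\]
whence $[g]_r\le[g]_s$.

{\sffamily b)} If $\alpha>-1$, apply \eqref{eq:weights} to $v=u\,\Delta|g|^{2s}$ and use the bound $(1-|z|^2)^2\Delta|g|^{2s}\lesssim[g]_s^{2s}$ from {\sffamily a)}. If $\alpha=-1$, we may assume that $[g]_s=1$. Let $\psi$ be $|g|^{2s}$ minus the Poisson integral of its boundary values. The definition of $[g]_s$ gives $-1\le\psi\le0$. Since $ue^\psi\in\PP$, formula \eqref{eq:chain} shows that
\[
\Delta(ue^\psi)\ge ue^\psi\Delta\psi\ge e^{-1}u\,\Delta|g|^{2s}.
\]
Now apply \eqref{eq:green} to $ue^\psi$, which is at most $u$.

{\sffamily c)} Since $\int|\phi_a'|^{\alpha+2}d\mu=1$, the function $f=z\,(\phi_a')^{(\alpha+2)/p}$ belongs to $\mathcal F$. By \eqref{eq:weights} with $v=|\phi_a'|^{\alpha+2}\Delta|g|^{2s}$,
\[
\int_\D|f|^p\,\Delta|g|^{2s}\,\omega\,dA\simeq\int_\D(1-|\phi_a|^2)^{\alpha+2}\,\Delta|g|^{2s}\,dA ,
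\]
and the claim follows from \eqref{eq:garsia}.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Algebraic identities for $g$-words}
Each of $M,S,T$ preserves $\Hol_0(\D)$, and $T$ maps all of $\Hol(\D)$ into $\Hol_0(\D)$. Comparing derivatives and values at $0$, we find that
\begin{equation}\label{eq:relations}
S=M-T\ \text{ on }\Hol_0(\D),\qquad TM=MT-T^2\ \text{ on }\Hol(\D).
\end{equation}
Let $D$ denote the derivation $DX=XT-TX$.

\begin{lemma}\label{lem:algebra}
Let $L\in W_g(\ell,m,n)$, $k=\ell+m$ and $N=k+n$. There are integers $c_j,d_j$, independent of $g$, such that
\begin{align}
L&=M^kT^n+\sum_{j=1}^kc_j\,M^{k-j}T^{n+j}\quad\text{on }\Hol_0(\D),\label{eq:normal}\\
L1&=\sum_{j=0}^kd_j\,M^{k-j}T^{n+j}1.\label{eq:one}
\end{align}
Moreover, $D^kL=k!\,T^{N+k}$ on $\Hol_0(\D)$.
\end{lemma}

\begin{proof}
Replace every $S$ by $M-T$, and then move the letters $M$ to the left by \eqref{eq:relations}. Every additional word produced has $N$ letters, fewer than $k$ of which differ from $T$. So \eqref{eq:normal} follows by induction on $k$.

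If every $S$ in $L$ has a $T$ somewhere to its right, then $S$ only acts on $\Hol_0(\D)$. In that case \eqref{eq:normal} holds on all of $\Hol(\D)$, which gives \eqref{eq:one}. Otherwise $L=L'SM^i$ for some $i\ge0$ and some possibly empty word $L'$. Differentiation shows that $SM^i1=i\,TM^i1$, and the previous case applies to $L'TM^i$.

Finally, $DT=0$, $DM=T^2$ and $D^2M=0$. By the Leibniz rule, $D^k$ sends $M^kT^n$ to $k!\,T^{2k+n}$ and annihilates the other terms of \eqref{eq:normal}.
\end{proof}

\subsection{Dilation of the symbol}
Here we write $L_g$ to display the dependence of a word on its symbol.

\begin{lemma}\label{lem:dilation}
For $g\in\Hol(\D)$ and $s\ge1$, with suprema over $0<r<1$,
\[
\|L_g\|\le\sup_r\|L_{g_r}\|,\qquad
\sup_r\opnorm{L_{g_r}}\le\opnorm{L_g},\qquad
\sup_r\|g_r\|_{\B^s_\alpha}=\|g\|_{\B^s_\alpha}.
\]
\end{lemma}

\begin{proof}
For $|\lambda|\le1$ we have $(L_gf)_\lambda=L_{g_\lambda}f_\lambda$. This gives the first inequality, and also $\opnorm{L_{g_\lambda}}=\opnorm{L_g}$ for $\lambda\in\T$. Likewise, $\|g_\lambda\|_{\B^s_\alpha}=\|g\|_{\B^s_\alpha}$ for $\lambda\in\T$.

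By induction on the number of letters, $L_{g_\lambda}f(z)$ is analytic in $(\lambda,z)$ on the set $\{|z|<1,\ |\lambda z|<1\}$. Hence, for fixed $z\in\D$, the functions
\[
\lambda\mapsto|L_{g_\lambda}f(z)|^p,\qquad
\lambda\mapsto|\nabla|g_\lambda|^s|^2(z)=s^2|g(\lambda z)|^{2s-2}|\lambda g'(\lambda z)|^2
\]
are subharmonic near $\overline\D$. Their values at $\lambda=r$ are therefore at most their Poisson averages over $\lambda\in\T$. Integrating in $z$, or taking the weighted supremum in $z$, we obtain $\opnorm{L_{g_r}}\le\opnorm{L_g}$ and $\|g_r\|_{\B^s_\alpha}\le\|g\|_{\B^s_\alpha}$. Lastly, $\|g\|_{\B^s_\alpha}\le\liminf_{r\to1}\|g_r\|_{\B^s_\alpha}$ by pointwise convergence and Fatou's lemma.
\end{proof}

\subsection{Two inequalities for logarithmically subharmonic functions}
Put $q=p/2$. Given a bounded continuous function $\nu\ge0$ on $\D$, define, for continuous $u\ge0$ on $\overline\D$,
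\begin{equation}\label{eq:IJ}
I(u):=\int u^q\,d\mu,\qquad J(u):=\int_\D u^q\,\nu\,\omega\,dA .
\end{equation}
Both quantities are finite. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $u,v\in\PP$, $K>0$ and $0<\varepsilon\le1$.
\begin{enumerate}
\item If $\Delta u\le K(u+v)\nu$, then
\[
I(u)\lesssim u(0)^q+\varepsilon^qI(v)+\varepsilon^{-1}J(u).
\]
\item If $v\nu\le K(\Delta u+u\nu)$, and $J(h)\le KI(h)$ for all $h\in\PP$, then
\[
J(v)\lesssim\varepsilon I(v)+\varepsilon^{-q}I(u).
\]
\end{enumerate}
The constants depend only on $q$ and $K$.
\end{lemma}

\begin{proof}
{\sffamily a)} Let $h=\bigl(u^{q+1}+(\varepsilon v)^{q+1}\bigr)^{1/(q+1)}$. Then $h\in\PP$, $h\ge u$ and $h\ge\varepsilon v$. Applying \eqref{eq:powers} to $h$, and then to $u$ and $\varepsilon v$, we get
\begin{align*}
\Delta h^q&\simeq\frac{\Delta u^{q+1}+\Delta(\varepsilon v)^{q+1}}{h}
\simeq\frac{u^q\,\Delta u}{h}+\frac{\varepsilon v}{h}\,\Delta(\varepsilon v)^q\\
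&\lesssim\varepsilon^{-1}u^q\nu+\varepsilon^q\Delta v^q,
\end{align*}
because $u+v\le2h/\varepsilon$. Also $h(0)^q\lesssim u(0)^q+\varepsilon^qv(0)^q$. By \eqref{eq:green},
\[
I(u)\le I(h)\lesssim u(0)^q+\varepsilon^{-1}J(u)+\varepsilon^q\Bigl(v(0)^q+\int_\D\Delta v^q\,\omega\,dA\Bigr),
\]
and the last bracket equals $I(v)$.

{\sffamily b)} This time let $h=u+\varepsilon v\in\PP$. Then $u\le h$ and $\Delta u\le\Delta h$. At points where $u\le\varepsilon v$ we have $h\simeq\varepsilon v$, so the hypothesis and \eqref{eq:powers} give
\[
(\varepsilon v)^q\nu\simeq\varepsilon h^{q-1}v\nu\lesssim\varepsilon h^{q-1}(\Delta h+h\nu)\simeq\varepsilon(\Delta h^q+h^q\nu).
\]
At all other points, $(\varepsilon v)^q\nu\le u^q\nu$. Since $\Delta h^q\ge0$, integration against $\omega\,dA$ and \eqref{eq:green} yield
\[
\varepsilon^qJ(v)\lesssim\varepsilon\bigl(I(h)+J(h)\bigr)+J(u)
\lesssim\varepsilon I(h)+I(u)\lesssim\varepsilon^{q+1}I(v)+I(u).\qedhere
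\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Reduction to the case $L=M_g^kT_g^n$}\label{sec:reduction}

Both parts of the theorem follow from the next result, whose proof is given in Section~\ref{sec:model}.

\begin{proposition}\label{prop:model}
Let $k\ge0$ and $n\ge1$ be integers, and let $s=\frac kn+1$. For $g\in\Hol(\overline\D)$,
\begin{equation}\label{eq:model}
\|M^kT^n\|\lesssim[g]_s^{k+n}\lesssim\opnorm{M^kT^n}+[g]_s^k\,\opnorm{T^n}.
\end{equation}
In particular, taking $k=0$,
\begin{equation}\label{eq:Tn}
\|T^n\|\simeq\opnorm{T^n}\simeq[g]_1^n .
\end{equation}
\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By Lemma~\ref{lem:dilation} and the identity $\|g\|_{H^\infty}=\sup_r\|g_r\|_{H^\infty}$, it suffices to consider $g\in\Hol(\overline\D)$. Let $k=\ell+m$. Put $\gamma=\|g\|_{H^\infty}$ if $n=0$, and $\gamma=[g]_s\simeq\|g\|_{\B^s_\alpha}$ if $n\ge1$. If $\gamma=0$ then $L=0$. Otherwise, since $L_{cg}=c^NL_g$, we may assume that $\gamma=1$, and we must prove that
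\[
\|L\|\lesssim1\lesssim\opnorm{L}.
\]
In both cases $[g]_1\le1$. We claim that
\begin{gather}
\|M^iT^j\|\lesssim1\qquad(0\le i\le k,\ n\le j\le N),\label{eq:up}\\
1\lesssim\opnorm{M^kT^n}+[g]_1.\label{eq:low}
\end{gather}
For $n\ge1$, both follow from Proposition~\ref{prop:model}, because $[g]_{1+i/j}\le[g]_s=1$ and $\opnorm{T^n}\lesssim[g]_1^n\le[g]_1$. For $n=0$, \eqref{eq:up} holds because $\|M\|\le1$ and $\|T\|\lesssim[g]_1\le1$. To get \eqref{eq:low} in this case, apply the powers of $M^k$ to the function $f(z)=z$. Point evaluations are bounded on $A^p_\alpha$, so $|z|\,|g(z)|^{kj}\le C_z\opnorm{M^k}^j$ for all $z\in\D$ and $j\ge1$. Taking $j$th roots and letting $j\to\infty$ gives $\opnorm{M^k}\ge\|g\|_{H^\infty}^k=1$.

\smallskip\noindent{\sffamily Upper estimate.}
We have $Lf=L(f-f(0))+f(0)L1$ and $|f(0)|\le\|f\|$. Hence \eqref{eq:normal}, \eqref{eq:one} and \eqref{eq:up} give $\|L\|\lesssim1$.

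\smallskip\noindent{\sffamily Lower estimate.}
The operator $D^kL$ is a linear combination of the operators $T^iLT^{k-i}$, $0\le i\le k$. So \eqref{eq:Tn} and Lemma~\ref{lem:algebra} give
\[
[g]_1^{N+k}\simeq\opnorm{T^{N+k}}\simeq\opnorm{D^kL}\lesssim[g]_1^k\,\opnorm{L},
\]
and thus $[g]_1\lesssim\opnorm{L}^{1/N}$. Each operator in the sum in \eqref{eq:normal} factors as $(M^{k-j}T^{n+j-1})T$, and so has norm $\lesssim[g]_1$ by \eqref{eq:up} and \eqref{eq:Tn}. Therefore \eqref{eq:low} yields
\[
1\lesssim\opnorm{L}+[g]_1\lesssim\opnorm{L}+\opnorm{L}^{1/N},
\]
which forces $\opnorm{L}\gtrsim1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:model}}\label{sec:model}

We may assume that $g$ is not constant. All terms of \eqref{eq:model} are homogeneous of degree $k+n$ in $g$, so we may also assume that $[g]_s=\eta$. Here $\eta\in(0,1]$ is a number depending only on $\alpha,p,k,n$, which will be fixed in Step 2. Until then, all constants are independent of $\eta$.

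\medskip\noindent{\sffamily Step 1: Two recursive inequalities.}
Put
\[
\tau=\tfrac kn=s-1,\qquad w=1+|g|^2,\qquad\nu=w^\tau|g'|^2,
\]
and define $I$ and $J$ by \eqref{eq:IJ}. Note that $w\in\PP$ and
\begin{equation}\label{eq:nu}
\nu\simeq\Delta|g|^2+\Delta|g|^{2s}.
\end{equation}
Since $[g]_1\le[g]_s=\eta\le1$, Lemma~\ref{lem:symbols}~{\sffamily b)} applied to $h^q$ gives
\begin{equation}\label{eq:carleson}
J(h)\lesssim\eta^2I(h)\qquad(h\in\PP).
\end{equation}

Let $f\in\Hol(\overline\D)$ with $\|f\|\le1$. For $0\le j\le n$, set
\[
F_j=T^jf,\qquad u_j=w^{j\tau}|F_j|^2,\qquad I_j=I(u_j),\qquad J_j=J(u_j).
\]
Since $n\tau=k$ and $w^{kq}\simeq1+|g|^{kp}$, we have
\begin{equation}\label{eq:ends}
I_0=\|f\|^p\le1,\qquad I_n\simeq\|M^kT^nf\|^p+\|T^nf\|^p .
\end{equation}

Let $1\le j\le n$ and $t=j\tau$. We have $F_j'=g'F_{j-1}$, $\partial\log w=\bar gg'/w$ and $\Delta\log w=|g'|^2/w^2$. Computing as in \eqref{eq:chain}, we obtain
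\[
\Delta u_j=w^t|g'|^2\Bigl(\Bigl|F_{j-1}+\frac{t\bar g}{w}F_j\Bigr|^2+\frac{t}{w^2}|F_j|^2\Bigr).
\]
Here $w\ge\max(1,|g|)$, $w^t|g'|^2|F_{j-1}|^2=u_{j-1}\nu$ and $w^t|g'|^2|F_j|^2\le u_j\nu$. Consequently,
\[
\Delta u_j\lesssim(u_j+u_{j-1})\,\nu
\qquad\text{and}\qquad
u_{j-1}\nu\lesssim\Delta u_j+u_j\nu .
\]
Both inequalities persist when the same constant $\delta>0$ is added to $u_j$ and $u_{j-1}$, and the resulting functions belong to $\PP$. Apply Lemma~\ref{lem:key} to $u=u_j+\delta$ and $v=u_{j-1}+\delta$, as \eqref{eq:carleson} allows, and let $\delta\to0$. Since $u_j(0)=0$, we get, for $1\le j\le n$ and $0<\varepsilon\le1$,
\begin{align}
I_j&\lesssim\varepsilon^qI_{j-1}+\varepsilon^{-1}J_j,\label{eq:A}\\
J_{j-1}&\lesssim\varepsilon I_{j-1}+\varepsilon^{-q}I_j.\label{eq:B}
\end{align}
The same passage to the limit in \eqref{eq:carleson} gives $J_j\lesssim\eta^2I_j$ for $0\le j\le n$.

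\medskip\noindent{\sffamily Step 2: The upper estimate.}
With $\varepsilon=1$, \eqref{eq:A} gives
\[
I_j\le C(I_{j-1}+\eta^2I_j)\qquad(1\le j\le n),
\]
where $C$ depends only on $\alpha,p,k,n$. Fix $\eta$ so that $C\eta^2\le\frac12$. As $I_j$ is finite, it follows that $I_j\le2CI_{j-1}$. Hence there is $C_0=C_0(\alpha,p,k,n)$ such that
\begin{equation}\label{eq:bounded}
I_j\le C_0\quad\text{and}\quad J_j\le C_0\qquad(0\le j\le n).
\end{equation}
By \eqref{eq:ends}, $\|M^kT^nf\|\lesssim1$. This extends to every $f$ in the unit ball of $A^p_\alpha$, because $\|f_r\|\le\|f\|$ and $M^kT^nf_r\to M^kT^nf$ locally uniformly as $r\to1$. Since $[g]_s=\eta\simeq1$, the first estimate in \eqref{eq:model} is proved.

\medskip\noindent{\sffamily Step 3: The lower estimate.}
By \eqref{eq:bounded}, we may take $\varepsilon=(J_j/C_0)^{1/(q+1)}$ in \eqref{eq:A} and $\varepsilon=(I_j/C_0)^{1/(q+1)}$ in \eqref{eq:B}. (If one of these numbers is zero, let $\varepsilon\to0$ instead.) As $I_{j-1}\le C_0$, this gives
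\[
I_j\lesssim J_j^{\,q/(q+1)}\qquad\text{and}\qquad J_{j-1}\lesssim I_j^{\,1/(q+1)}\qquad(1\le j\le n).
\]
So in the list $J_0,I_1,J_1,\dots,J_{n-1},I_n$, each term is bounded by a constant times a positive power of the next. Therefore $J_0\lesssim I_n^{\,\theta}$ for some $\theta=\theta(p,n)>0$. By \eqref{eq:ends}, this means that
\[
\int_\D|f|^p\,\nu\,\omega\,dA\lesssim\bigl(\|M^kT^nf\|+\|T^nf\|\bigr)^{p\theta}.
\]
Take the supremum over $f\in\mathcal F$. Lemma~\ref{lem:symbols}~{\sffamily c)} and \eqref{eq:nu} show that
\[
\eta^{2s}\lesssim\bigl(\opnorm{M^kT^n}+\opnorm{T^n}\bigr)^{p\theta}.
\]
Since $[g]_s=\eta\simeq1$, this is the second estimate in \eqref{eq:model}. The proofs of Proposition~\ref{prop:model} and Theorem~\ref{thm:main} are complete.\qed

\end{document}
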